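\documentclass{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
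\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mProj}{\operatorname{mProj}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Db}{\mathbf{D}^b}

\title[Naturality for pointed Hopf algebras]{Naturality of cohomological support for pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that cohomological support is natural for the restriction of any finite dimensional module to any Hopf subalgebra of a finite dimensional complex pointed Hopf algebra with abelian group of group-likes. The only cohomological input is finite generation for the Drinfeld double. We also prove naturality, in every characteristic, for parabolic subalgebras of graded Hopf algebras with finitely generated cohomology. In particular, naturality for Levi and Borel subalgebras of small quantum groups holds for all modules, and not just for those that lift to Lusztig's quantum group. An example shows that Hopf subalgebras cannot be replaced by coideal subalgebras.
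\end{abstract}

\maketitle

\section*{Introduction}

The subgroup theorem of Avrunin and Scott \cite{AS} recovers the support variety of the restriction of a representation of a finite group from the support variety of the representation. It has analogues for restricted Lie algebras \cite{FP} and finite group schemes \cite{SFB, FPe}, all proved by means of rank varieties. For an inclusion $A\subset H$ of finite dimensional Hopf algebras, inducing a map $\rho$ between the spectra of the cohomology rings, the corresponding statement is that
\begin{equation}\label{eq:nat}\tag{N}
\cV_A(M)\;=\;\rho^{-1}\big(\cV_H(M)\big)\qquad\text{for every finite dimensional $H$-module $M$.}
\end{equation}
This property is known as naturality of support.

For a small quantum group $H=u_\zeta(\fg)$ and its Borel subalgebra, \eqref{eq:nat} is raised as an open question by Drupieski in \cite{Dr}. Recently Coulembier \cite{Co} used the hypersurface support of Negron and Pevtsova \cite{NP1} to prove \eqref{eq:nat} for the inclusions $u_\zeta(\fb_I)\subset u_\zeta(\fb)$ of small quantum Borel groups, where $\zeta$ has odd order above the Coxeter number. He deduced the equality in \eqref{eq:nat} for Levi subalgebras $u_\zeta(\fg_I)\subset u_\zeta(\fg)$, provided $M$ lifts to Lusztig's big quantum group. The lift is needed for a reduction to the Borel subalgebra that goes back to Boe, Kujawa and Nakano \cite{BKN}. A different form of naturality, for a support with values in the Springer resolution, appears in \cite{NP2}.

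We remove the condition on the module, and allow much more general $H$ and $A$. Our main result, Theorem~\ref{thm:main}, is that \emph{\eqref{eq:nat} holds for every Hopf subalgebra $A$ of every finite dimensional complex pointed Hopf algebra $H$ with abelian group of group-likes, given that the double $D(H)$ has finitely generated cohomology}. That finite generation is a result of Andruskiewitsch, Angiono, Pevtsova and Witherspoon \cite{AAPW}. We keep it visible as a hypothesis because \cite{AAPW} defers some discrete families to a sequel, see Remark~\ref{rem:AAPW}. The class includes the small quantum groups and supergroups, their Borel subalgebras, and all liftings of these. The case of Levi, parabolic and Borel subalgebras of $u_\zeta(\fg)$, which answers Drupieski's question, is Theorem~\ref{thm:uq} and does not depend on \cite{AAPW}.

Two intermediate results are valid in every characteristic and do not require $H$ to be pointed. Theorem~\ref{thm:par} gives \eqref{eq:nat} for `parabolic' subalgebras of any $\mZ$-graded Hopf algebra with finitely generated cohomology. Theorem~\ref{thm:Rees} gives it whenever $A$ contains the coradical of $H$ and the associated Rees algebra has finitely generated cohomology. We do not settle \eqref{eq:nat} for arbitrary inclusions of finite dimensional Hopf algebras, see Remark~\ref{rem:open}.

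Hypersurface support is not available in this generality, since it requires a smooth deformation, see \cite[\S 1.2]{AAPW}. We show instead that a Koszul object on cohomology classes that vanish on $A$ can be built in finitely many steps from modules induced from $A$. Given a suitable grading, this follows by comparing weights. A pointed Hopf algebra need not have such a grading, but the property can be tested in the Drinfeld double, which is insensitive to cocycle deformation. The double is used in a similar way in \cite{NPl, AAPW} to study finite generation.

Section~\ref{sec:supp} collects standard facts on support. Section~\ref{sec:crit} contains a criterion for naturality, which we verify for graded Hopf algebras and their deformations in Section~\ref{sec:grad}. Section~\ref{sec:pointed} deals with small quantum groups and pointed Hopf algebras. In Appendix~\ref{sec:app} we show that, for the Hopf algebras in the main result, naturality can fail for coideal subalgebras, and that the tensor product property can fail too.

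\section{Support and Koszul objects}\label{sec:supp}

Let $\bk$ be an algebraically closed field. Hopf algebras over $\bk$ and their modules are finite dimensional. We use Sweedler's notation, refer to \cite{Mo} for Hopf algebras, and usually omit restriction functors. Nothing in this section is new.

\subsection{Cohomological support}

\subsubsection{}\label{sec:fg}
For a Hopf algebra $H$, let $\Db(H)$ be the bounded derived category and $\Hom^\bullet_H(M,N)=\bigoplus_n\Hom(M,N[n])$. The commutative algebra $E_H=\Ext^{2\bullet}_H(\bk,\bk)$ acts on $\Db(H)$ by the natural transformations $\eta\otimes -$. We say that $H$ satisfies {\bf (fg)} if $E_H$ is finitely generated and $\Ext_H^\bullet(\bk,M)$ is a finitely generated $E_H$-module for every module $M$. By rigidity, all $\Hom_H^\bullet(M,N)$ are then finitely generated. \emph{We assume (fg) in this section and the next.}

Let $X_H=\mProj E_H$ be the set of closed points of $\operatorname{Proj}E_H$. The support of $M\in\Db(H)$ is
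\[\cV_H(M)\;=\;\Supp_{E_H}\Hom_H^\bullet(M,M)\;=\;\bigcup_N\Supp_{E_H}\Hom^\bullet_H(M,N)\;\subset\; X_H.\]
It is the zero locus of the classes that act as zero on $M$. Hence a homogeneous class of positive degree acts nilpotently on $M$ if and only if it vanishes on $\cV_H(M)$. The support of $\Hom^\bullet_H(M,N)$ lies in $\cV_H(M)\cap\cV_H(N)$, we have $\cV_H(M\otimes N)\subset\cV_H(M)$, and the objects supported in a given subset form a thick subcategory. For our Hopf algebras the order of the tensor factors matters.

\subsubsection{}\label{sec:stable}
The stable category $\St(H)$ is the quotient of $\Db(H)$ by the perfect complexes. It is idempotent complete, each of its objects is isomorphic to a module, and support is defined on it. The map $\Hom^n_H(M,N)\to\sHom^n_H(M,N)$ to stable morphisms is bijective for $n\gg0$. So a class that acts as zero on $M$ in $\St(H)$ vanishes on $\cV_H(M)$.

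If $M$ and $N$ have disjoint supports, then $\sHom_H^\bullet(M,N)=0$. Indeed, for the appropriate dual $M^\vee$ and each simple module $S$, the space $\Hom^n_H(S,M^\vee\otimes N)=\Hom_H^n(M\otimes S,N)$ vanishes for $n\gg0$. As $H$ is self-injective, $M^\vee\otimes N$ is perfect.

\subsubsection{}\label{sec:sub}
Let $A\subset H$ be a Hopf subalgebra. By the Nichols--Zoeller theorem, $H$ is free over $A$ on either side. Shapiro's lemma then shows that $A$ inherits (fg) and that $E_A$ is finite over $E_H$. We obtain a finite map $\rho:X_A\to X_H$, and clearly $\rho(\cV_A(M))\subset\cV_H(M)$. We call $A\subset H$ {\bf natural} if \eqref{eq:nat} holds. A composite of natural inclusions is natural.

The exact functor $\Ind=H\otimes_A-$ is left adjoint to restriction, also on derived and stable categories, and satisfies
\begin{equation}\label{eq:tensor}
\Ind(N)\otimes M\cong\Ind(N\otimes M)\quad\text{and}\quad M\otimes \Ind(N)\cong\Ind(M\otimes N).
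\end{equation}
The thick subcategory $\cI_A\subset\Db(H)$ generated by the induced modules is thus a two-sided tensor ideal.

\subsection{Koszul objects}

These are the derived versions of Carlson's modules from \cite{Ca}, see also \cite{BIK}.

\subsubsection{}
For $\eta\in E_H$ of degree $d>0$, choose a distinguished triangle
\[\bk[-d]\xrightarrow{\eta}\bk\xrightarrow{\iota}K(\eta)\xrightarrow{\partial}\bk[1-d].\]
For a sequence $\underline\eta=(\eta_1,\ldots,\eta_s)$ of such classes, with zero locus $V(\underline\eta)\subset X_H$, set $K(\underline\eta)=K(\eta_1)\otimes\cdots\otimes K(\eta_s)$. We refer to $\iota\otimes\cdots\otimes\iota:\bk\to K(\underline\eta)$ as the unit. By the octahedral axiom, $K(\eta\theta)$ is an extension of shifts of $K(\eta)$ and $K(\theta)$. In particular, a Koszul object on positive powers of $\eta_1,\ldots,\eta_s$ lies in the thick subcategory generated by $K(\underline\eta)$.

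\begin{lemma}\label{lem:Koszul}
Each $\eta_i$ acts nilpotently on $K(\underline\eta)$. For $M,N\in\Db(H)$ we have
\[\Supp\Hom^\bullet_H(K(\underline\eta)\otimes M,N)\;=\;V(\underline\eta)\cap\Supp\Hom^\bullet_H(M,N),\]
and hence $\cV_H(K(\underline\eta)\otimes M)=V(\underline\eta)\cap\cV_H(M)$.
\end{lemma}
\begin{proof}
Up to shifts, $\Hom^\bullet_H(K(\eta)\otimes M,N)$ is an extension of the kernel and the cokernel of $\eta$ on the finitely generated module $Q=\Hom^\bullet_H(M,N)$. So it is killed by $\eta^2$ and by the square of the annihilator of $Q$. By Nakayama's lemma its support is $V(\eta)\cap\Supp Q$. Now iterate.
\end{proof}

The next lemma is a version of the Artin--Rees property.

\begin{lemma}\label{lem:AR}
Let $K=K(\theta_1,\ldots,\theta_r)$, with unit $u$. There is a Koszul object $K'$ on positive powers of $\theta_1,\ldots,\theta_r$, with unit $u'$, and a morphism $\phi:K'\to K$, such that
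\[\phi u'=u\quad\text{and}\quad \phi\circ\Hom_H^\bullet(\bk,K')\;\subset\; u\circ\Hom^\bullet_H(\bk,\bk).\]
\end{lemma}
\begin{proof}
The case $r=0$ is trivial. Suppose we have $\phi:K'\to K$ for some sequence, and add a class $\theta$ on the left. Choose $n$ such that $\theta^n$ and $\theta^{n+1}$ have the same kernel on $\Hom_H^\bullet(\bk,K')$. Write $\iota',\partial'$ for the structure morphisms of $K(\theta^{n+1})$. There is a morphism $\tau:K(\theta^{n+1})\to K(\theta)$ with $\tau\iota'=\iota$ and $\partial\tau=\theta^n\partial'$. Then $\tau\otimes\phi$ respects units.

For $f\in\Hom_H^\bullet(\bk,K(\theta^{n+1})\otimes K')$, the element $(\partial'\otimes 1)f$ is killed by $\theta^{n+1}$, hence by $\theta^n$. Thus $(\partial\tau\otimes1)f=0$, and $(\tau\otimes 1)f=(\iota\otimes 1)g$ for some $g\in\Hom^\bullet_H(\bk,K')$. Since $\phi g$ factors through $u$, the morphism $(\tau\otimes\phi)f=(\iota\otimes1)\phi g$ factors through $\iota\otimes u$.
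\end{proof}

\section{A criterion for naturality}\label{sec:crit}

Fix a Hopf algebra $H$ satisfying (fg) and a Hopf subalgebra $A$.

\subsection{Closed subalgebras}

\begin{definition}\label{def:closed}
The inclusion $A\subset H$ is {\bf closed} if $K(\underline\eta)\in\cI_A$ for some sequence $\underline\eta$ in the kernel of $E_H\to E_A$.
\end{definition}

This property only depends on the monoidal restriction functor between the module categories.

\begin{proposition}\label{prop:image}
If $A\subset H$ is closed, with $\underline\eta$ as above, then $\rho(X_A)=V(\underline\eta)$ and
\[\rho(\cV_A(M))\;=\;\cV_H(M)\cap\rho(X_A)\qquad\text{for every $H$-module $M$.}\]
\end{proposition}
\begin{proof}
The $E_H$-module $\Hom_H^\bullet(\Ind N,M)=\Hom^\bullet_A(N,M)$ is supported in the closed set $\rho(\cV_A(M))$. The same then holds for $\Hom^\bullet_H(Y,M)$ for all $Y\in\cI_A$. For $Y=K(\underline\eta)\otimes M$, Lemma~\ref{lem:Koszul} gives the first inclusion in
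\[V(\underline\eta)\cap\cV_H(M)\;\subset\;\rho(\cV_A(M))\;\subset\;\rho(X_A)\cap\cV_H(M)\;\subset\; V(\underline\eta)\cap\cV_H(M).\]
So all these sets agree, and $M=\bk$ gives $\rho(X_A)=V(\underline\eta)$.
\end{proof}

To pass from here to \eqref{eq:nat}, we need to control the fibres of $\rho$.

\subsection{Subalgebras containing the coradical}

\subsubsection{}\label{sec:wedge}
Assume that $A$ contains the coradical of $H$, and consider the wedge powers
\[F_{-1}=0,\qquad F_n=\Delta^{-1}(A\otimes H+H\otimes F_{n-1}).\]
These form an exhaustive Hopf algebra filtration of $H$ with $F_0=A$, see \cite[\S 5.2]{Mo}, where the proofs for the coradical filtration apply unchanged.

\begin{lemma}\label{lem:Mackey}
Each $F_n/F_{n-1}$ is projective as a right $A$-module, and $\cV_A(\Ind N)\subset\cV_A(N)$ for every $A$-module $N$.
\end{lemma}
\begin{proof}
The comultiplication induces a left coaction $Q\to A\otimes Q$ on the $A$-bimodule $Q=F_n/F_{n-1}$, which is a morphism of bimodules. With $\overline Q=Q\otimes_A\bk$, we therefore have a natural morphism of left $A$-modules
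\[Q\otimes_AN\;\to\; N\otimes\overline Q,\qquad x\otimes v\mapsto x_{-1}v\otimes\overline{x_0}.\]
Its inverse is $v\otimes\overline x\mapsto x_0\otimes S^{-1}(x_{-1})v$, with $S$ the antipode. Hence $Q\otimes_A-$ is exact. It follows that the $A$-module $\Ind N$ has a finite filtration with quotients of the form $N\otimes\overline Q$, and these are supported in $\cV_A(N)$.
\end{proof}

\begin{theorem}\label{thm:crit}
If $A\subset H$ is closed and $A$ contains the coradical of $H$, then $\rho$ is injective and $A\subset H$ is natural.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:image} it suffices to prove injectivity. The argument is modelled on the connectedness theorems of Zariski and of Carlson \cite{Ca}. Suppose that a fibre decomposes as $\rho^{-1}(p)=Y_1\sqcup Y_2$, with both parts non-empty. As the fibre is finite, there are homogeneous $\alpha_1,\alpha_2\in E_A$ of positive degree with $V(\alpha_i)\cap\rho^{-1}(p)=Y_i$.

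Let $\cT_i\subset\St(H)$ be the thick subcategory generated by the $\Ind N$ with $\cV_A(N)\subset Y_i$. By Lemma~\ref{lem:Mackey}, the restriction to $A$ of any object of $\cT_i$ is supported in $Y_i$. By adjunction and \ref{sec:stable}, there are no non-zero morphisms between $\cT_1$ and $\cT_2$ in either direction. The objects $T_1\oplus T_2$ with $T_i\in\cT_i$ therefore form a thick subcategory $\cT$, on which the projection onto $T_1$ is a natural idempotent $e$.

Take $\underline\eta$ as in Definition~\ref{def:closed} and a sequence $\underline\beta$ in $E_H$ with $V(\underline\beta)=\{p\}$. Set $Z=K(\underline\beta)\otimes K(\underline\eta)$, so that $\cV_A(Z)=\rho^{-1}(p)$. We claim that $Z\in\cT$. By \eqref{eq:tensor}, $Z$ lies in the thick subcategory generated by the objects $\Ind N'$ with $N'=K(\underline\beta)\otimes N$. Such an $N'$ is supported in $\rho^{-1}(p)$, so some $\alpha_1^n\alpha_2^n$ acts on it as zero. Then $N'$ is a summand of $K(\alpha_1^n\alpha_2^n)\otimes N'$. This is an extension of shifts of the objects $K(\alpha_i^n)\otimes N'$, which are supported in $Y_i$. The claim follows.

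Let $\theta_1,\ldots,\theta_r$ be powers of the entries of $(\underline\beta,\underline\eta)$ that act as zero on $Z$. Let $K,K',u,u',\phi$ be as in Lemma~\ref{lem:AR}. Both $K$ and $K'$ lie in the thick subcategory generated by $Z$, so in $\cT$. Each morphism $Z\to K(\theta_j)\otimes Z$ has a retraction, and applying these for $j=r,\ldots,1$ gives a retraction of $u\otimes Z$. Consequently, if a homogeneous $\delta\in E_A$ satisfies $\delta u=0$ in $\St(A)$, then $\delta$ acts as zero on $Z$ in $\St(A)$. Thus
\begin{equation}\label{eq:detect}
\delta u=0\text{ in }\St(A)\quad\Longrightarrow\quad\delta\text{ vanishes on }\rho^{-1}(p).
\end{equation}

Finally, choose a homogeneous $\omega\in E_H$ that does not vanish at $p$, of degree so large that the stable morphism $\omega eu'$ lifts to $\Db(H)$. By Lemma~\ref{lem:AR}, there is $\gamma\in E_H$ of the same degree with
\[\omega eu\;=\;\phi\circ(\omega eu')\;=\;\gamma u\qquad\text{in }\St(H).\]
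Since $eu$ factors through $\cT_1$, its restriction to $A$ is killed by some $\alpha_1^n$. So $\alpha_1^n\gamma$ vanishes on $\rho^{-1}(p)$ by \eqref{eq:detect}. Evaluating at a point of $Y_2$ shows that $\gamma$ vanishes at $p$. In the same way $(\omega-\gamma)u=\omega(1-e)u$ factors through $\cT_2$, so $\omega-\gamma$ vanishes at $p$. This contradicts the choice of $\omega$.
\end{proof}

\subsection{Adding group-likes}

In the following situation $\rho$ need not be injective.

\begin{lemma}\label{lem:group}
Assume that $H$ is generated by $A$ and a group $\Gamma$ of group-likes that normalises $A$ and has order invertible in $\bk$. Then $A\subset H$ is natural.
\end{lemma}
\begin{proof}
For $H$-modules $P,M$ we have $\Hom_H(P,M)=\Hom_A(P,M)^\Gamma$. Hence $\Ext^\bullet_H(M,M)=\Ext_A^\bullet(M,M)^\Gamma$ and $E_H=E_A^\Gamma$. The morphism $E_A\to\Ext^\bullet_A(M,M)$ is equivariant, so $\cV_A(M)$ is $\Gamma$-stable. If $x\in X_A$ is not in $\cV_A(M)$, there is thus a homogeneous $\eta\in E_A$ that acts as zero on $M$ and vanishes nowhere on $\Gamma x$. Then $\prod_{g\in\Gamma}g(\eta)\in E_H$ acts as zero on the $H$-module $M$ and does not vanish at $\rho(x)$.
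\end{proof}

\section{Graded Hopf algebras}\label{sec:grad}

\subsection{A bound on weights}

\subsubsection{}
Let $\Lambda$ be either $\bk$, or $\bk[t]$ with $t$ in degree $1$. The second case is only used in Theorem~\ref{thm:Rees}. Let $R$ be a $\mZ$-graded Hopf algebra over $\Lambda$ that is finite free as a $\Lambda$-module. A lattice is an $R$-module that is finite free over $\Lambda$. We define $\Db(R)$, $E_R$, (fg) and Koszul objects as before, using finitely generated modules, the trivial module $\Lambda$ and the derived tensor product over $\Lambda$.

For complexes of graded modules, $\Hom^\bullet_R(M,N)$ has a second grading, by {\bf weight}. The part of weight $w$ comes from maps that raise degrees by $w$. Assuming (fg), fix a finite set of bihomogeneous generators of the $\bk$-algebra $E_R$, and let $\underline\eta$ list those of negative weight. They have positive cohomological degree, and the ideal they generate contains all classes of negative weight. We realise $K=K(\underline\eta)$ as a bounded complex of graded lattices.

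\begin{proposition}\label{prop:weights}
Assume that $R$ satisfies (fg). Let $0\to J\to C\to\Lambda\to0$ be an exact sequence of graded lattices, with $J$ concentrated in degrees $\ge1$. Then $K$ lies in the thick subcategory of $\Db(R)$ generated by the objects $K\otimes C\otimes J^{\otimes j}$, for $j\ge0$.
\end{proposition}
\begin{proof}
For a finitely generated graded module $Y$, the $E_R$-module $\Phi(Y)=\Hom_R^\bullet(K,K\otimes Y)$ is finitely generated. As in Lemma~\ref{lem:Koszul}, it is killed by a power of each $\eta_i$. The other generators of $E_R$ have non-negative weight, so the weights of $\Phi(Y)$ are bounded below.

Up to grading shift, there are finitely many simple graded modules. By induction on length, there is thus a constant $c$ such that, for all $n$ and all finite dimensional graded $Y$,
\begin{equation}\label{eq:bound}
Y\text{ lies in degrees}\ge n\quad\Longrightarrow\quad\Phi(Y)\text{ lies in weights}\ge n-c.
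\end{equation}
If $\Lambda=\bk[t]$, this extends to graded lattices $Y$ by the graded Nakayama lemma, since $\Phi(Y)/t\Phi(Y)$ embeds in $\Phi(Y/tY)$.

We conclude with a standard tensor nilpotence argument, as in \cite[\S 2]{Ba}. Let $\xi:\Lambda\to J[1]$ be the class of the exact sequence, and consider the composite
\[\xi_n:\;\Lambda\to J[1]\to J^{\otimes2}[2]\to\cdots\to J^{\otimes n}[n]\]
of the morphisms $\xi\otimes J^{\otimes j}[j]$. Its cone is an iterated extension of shifts of the $C\otimes J^{\otimes j}$. The element $K\otimes\xi_n\in\Phi(J^{\otimes n})$ has weight $0$, while $J^{\otimes n}$ lies in degrees $\ge n$. By \eqref{eq:bound}, $K\otimes\xi_n=0$ for $n>c$. Then $K[1]$ is a summand of $K\otimes\operatorname{cone}(\xi_n)$.
\end{proof}

\subsection{Parabolic subalgebras}

\begin{definition}
A graded Hopf subalgebra $A$ of a $\mZ$-graded Hopf algebra $H$ over $\bk$ is {\bf parabolic} if $A$ lies in degrees $\le0$, and the kernel of the counit $H\otimes_A\bk\to\bk$ lies in degrees $\ge1$.
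\end{definition}

For example, the degree zero part of an $\mN$-graded Hopf algebra is parabolic.

\begin{theorem}\label{thm:par}
Let $A$ be a parabolic subalgebra of a $\mZ$-graded Hopf algebra $H$ satisfying (fg). Then $A\subset H$ is closed and natural. Moreover, $\rho$ maps $X_A$ bijectively onto the zero locus of the classes of negative weight.
\end{theorem}
\begin{proof}
The bar resolution shows that $E_A$ lies in weights $\ge0$, so $\underline\eta$ restricts to zero. Proposition~\ref{prop:weights}, for $C=\Ind\bk$, gives $K(\underline\eta)\in\cI_A$. So $A\subset H$ is closed. By Proposition~\ref{prop:image} and Theorem~\ref{thm:crit}, it remains to show that $A$ contains the coradical.

Now $C=H/HA_+$ is a connected $\mN$-graded quotient coalgebra of $H$, so its only simple comodule is trivial. A simple right coideal $W\subset H$ thus contains some $w\neq0$ with $w_1\otimes\overline{w_2}=w\otimes\overline1$ in $H\otimes C$. Under the bijection $H\otimes_AH\to H\otimes C$, $x\otimes y\mapsto x_1y\otimes\overline{x_2}$, this says $w\otimes 1=1\otimes w$. By faithful flatness $w\in A$. Hence $W\cap A\ne0$, and so $W\subset A$.
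\end{proof}

\subsection{Rees algebras}

If $A$ contains the coradical of $H$, we can create a grading at the cost of working over $\bk[t]$.

\begin{theorem}\label{thm:Rees}
Let $A\subset H$ be a Hopf subalgebra that contains the coradical. If the Rees algebra $R=\bigoplus_{n\ge0}F_nt^n$ of the filtration in \ref{sec:wedge} satisfies (fg), then so does $H$, and $A\subset H$ is natural.
\end{theorem}
\begin{proof}
We have $H=R/(t-1)$ and $\Ext_H^\bullet(\bk,M)=\Ext^\bullet_R(\bk[t],M)$ for every $H$-module $M$, which gives (fg). Set
\[C\;=\;R\otimes_{A[t]}\bk[t]\;=\;\bigoplus_{n\ge0}(F_n\otimes_A\bk)t^n.\]
This is a lattice by Lemma~\ref{lem:Mackey}, and its degree zero part is $\bk$. So Proposition~\ref{prop:weights} applies. The classes $\underline\eta$ restrict to zero in $E_A[t]$, which has no negative weights. Specialisation at $t=1$ is an exact monoidal functor $\Db(R)\to\Db(H)$ that commutes with restriction and sends $C$ to $\Ind\bk$. Hence $A\subset H$ is closed, and we can apply Theorem~\ref{thm:crit}.
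\end{proof}

\begin{remark}
For cocommutative $H$, the hypothesis on $R$ holds by \cite{vdK}. This recovers the subgroup theorem for infinitesimal group schemes from \cite{SFB} without rank varieties.
\end{remark}

\subsection{Cocycle deformations}

\subsubsection{}
Let $D(H)=H^{\ast\mathrm{cop}}\bowtie H$ be the Drinfeld double. It contains $H^{\ast\mathrm{cop}}$ and $H$ as Hopf subalgebras, and
\begin{equation}\label{eq:double}
hf\;=\;f\big(S^{-1}(h_3)\,?\,h_1\big)\,h_2,\qquad\text{for }h\in H,\;f\in H^\ast.
\end{equation}
A Hopf subalgebra $A\subset H$ yields a Hopf subalgebra $D(H,A)=H^\ast A=AH^\ast$ of $D(H)$.

For an invertible $2$-cocycle $\sigma:H\otimes H\to\bk$, the Hopf algebra $H_\sigma$ is the coalgebra $H$ with product $\sigma(x_1,y_1)x_2y_2\sigma^{-1}(x_3,y_3)$. A subcoalgebra is closed under one of the two products if and only if it is closed under the other. So $A\mapsto A_\sigma$ is a bijection between the Hopf subalgebras of $H$ and of $H_\sigma$.

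\begin{lemma}\label{lem:double}
Assume that $D(H)$ satisfies (fg).
\begin{enumerate}
\item If $D(H,A)\subset D(H)$ is closed, then so is $A\subset H$.
\item $D(H_\sigma)$ satisfies (fg). If $D(H,A)\subset D(H)$ is closed, then so is $D(H_\sigma,A_\sigma)\subset D(H_\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication $H\otimes_AD(H,A)\to D(H)$ is surjective, and hence bijective by dimension count. A module induced from $D(H,A)$ thus restricts to an $H$-module induced from $A$. Classes that vanish on $D(H,A)$ vanish on $A$, and Koszul objects restrict to Koszul objects. This proves (1).

For (2), let $\mathcal C$ be the monoidal category of $H^{\ast\mathrm{cop}}$-modules, viewed as right $H$-comodules, and let $\mathcal A\subset\mathcal C$ consist of the $A$-comodules. We use the usual description of doubles via centres, see \cite{Ma} and \cite[XIII.5]{Ka}. For $U\in\mathcal C$, linear maps $A\otimes U\to U$ correspond to natural families of linear maps
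\[U\otimes Y\to Y\otimes U,\quad v\otimes y\mapsto y_0\otimes y_1v,\qquad Y\in\mathcal A.\]
Such a family is unital and multiplicative in $Y$ precisely when $A\otimes U\to U$ is an action. It consists of morphisms in $\mathcal C$ precisely when \eqref{eq:double} holds on $U$ for $h\in A$. So the monoidal category of $D(H,A)$-modules is that of objects of $\mathcal C$ with a half-braiding against $\mathcal A$, and restriction from $D(H)$ forgets part of the half-braiding. This monoidal functor therefore only depends on the pair $\mathcal A\subset\mathcal C$. The cocycle makes the identity functor on comodules a monoidal equivalence between the pairs for $(H,A)$ and $(H_\sigma,A_\sigma)$, which proves (2).
\end{proof}

\begin{theorem}\label{thm:cocycle}
Let $B$ be an $\mN$-graded Hopf algebra with a $2$-cocycle $\sigma$, and set $H=B_\sigma$ and $A=(B_0)_\sigma$. If $D(H)$ satisfies (fg), then $A\subset H$ is natural and $D(A)$ satisfies (fg).
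\end{theorem}
\begin{proof}
By Lemma~\ref{lem:double}(2) for $\sigma^{-1}$, the double $D(B)$ satisfies (fg). It is $\mZ$-graded, with $(B_n)^\ast$ in degree $-n$. The subalgebra $D(B,B_0)$ lies in degrees $\le0$, and $D(B)\otimes_{D(B,B_0)}\bk\cong B\otimes_{B_0}\bk$. So $D(B,B_0)$ is parabolic, and hence closed by Theorem~\ref{thm:par}. By Lemma~\ref{lem:double}, $A\subset H$ is closed. As a coalgebra, $H$ is $\mN$-graded with degree zero part $A$, so $A$ contains the coradical. Naturality now follows from Theorem~\ref{thm:crit}.

By \eqref{eq:double}, $(B_0)^\ast B_0$ is a Hopf subalgebra of $D(B)$ isomorphic to $D(B_0)$. So $D(B_0)$ satisfies (fg) by \ref{sec:sub}, and then so does $D(A)$ by Lemma~\ref{lem:double}(2).
\end{proof}

\section{Naturality for pointed Hopf algebras}\label{sec:pointed}

From now on $\bk=\mC$.

\subsection{Small quantum groups}

\subsubsection{}
Let $\fg$ be a semisimple Lie algebra, with Borel subalgebra $\fb$ and $\fn=[\fb,\fb]$. Let $\zeta$ be a root of unity of odd order $\ell\ge3$, prime to $3$ if $\fg$ has a factor $G_2$. The small quantum group $u_\zeta(\fg)$, with generators $E_i,F_i,K_i$, satisfies (fg), see \cite{GK} and \cite[Theorem~4.8]{NP1}.

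For a set $I$ of simple roots, we have Hopf subalgebras
\begin{equation}\label{eq:chain}
u_\zeta(\fg_I)\;\subset\; u_\zeta(\fl_I)\;\subset\; u_\zeta(\fp_I)\;\subset\; u_\zeta(\fg).
\end{equation}
The first is generated by the $E_i,F_i,K_i$ with $i\in I$. We add all $K_j$ to obtain the second, and then all $E_j$ to obtain the third. In particular $u_\zeta(\fp_\varnothing)=u_\zeta(\fb)$.

If $\ell$ exceeds the Coxeter number of each factor of $\fg$, then $X_{u_\zeta(\fg)}$ is the projectivised nilpotent cone and $X_{u_\zeta(\fb)}=\mP\fn$. The maps $\rho$ for $u_\zeta(\fg_I)$ and $u_\zeta(\fb)$ are then the inclusions, see \cite{GK} and \cite[\S 4.2]{Co}.

\begin{theorem}\label{thm:uq}
All inclusions in \eqref{eq:chain} are natural. In particular, if $\ell$ exceeds the Coxeter numbers, then every finite dimensional $u_\zeta(\fg)$-module $M$ satisfies
\[\cV_{u_\zeta(\fg_I)}(M)=\cV_{u_\zeta(\fg)}(M)\cap\mP\fg_I\quad\text{and}\quad\cV_{u_\zeta(\fb)}(M)=\cV_{u_\zeta(\fg)}(M)\cap\mP\fn.\]
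\end{theorem}
\begin{proof}
Put $F_j$ in degree $1$ and $E_j$ in degree $-1$ for $j\notin I$, and the other generators in degree $0$. Then $u_\zeta(\fp_I)$ lies in degrees $\le0$. By the triangular decomposition, $u_\zeta(\fg)\otimes_{u_\zeta(\fp_I)}\mC$ is spanned by the images of monomials in the $F_j$, and non-empty monomials of degree $0$ have image zero. So $u_\zeta(\fp_I)$ is parabolic. For the opposite grading, $u_\zeta(\fp_I)$ is $\mN$-graded with degree zero part $u_\zeta(\fl_I)$. Hence Theorem~\ref{thm:par} applies to the last two inclusions, and Lemma~\ref{lem:group} applies to the first.
\end{proof}

For modules that lift to Lusztig's quantum group, the two equalities are \cite[Theorems~4.2.1 and~4.1.2]{Co}. For the second, see also \cite{BKN}.

\subsection{Main result}

\subsubsection{}\label{sec:structure}
Let $H$ be a pointed Hopf algebra whose group $\Gamma$ of group-likes is abelian. We rely on two structure theorems.
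\begin{enumerate}
\item $H$ is generated by group-like and skew-primitive elements, by Angiono \cite[Theorem~2]{An}.
\item $H\cong B_\sigma$ for a $2$-cocycle $\sigma$ on the bosonisation $B=\mathcal B(V)\#\mC\Gamma$ of the Nichols algebra of a Yetter--Drinfeld module $V$ over $\Gamma$, by Angiono and Garc\'ia Iglesias \cite[Theorem~1.1]{AG}.
\end{enumerate}

\begin{proposition}\label{prop:full}
Assume that $D(H)$ satisfies (fg), and let $A\subset H$ be a Hopf subalgebra that contains $\Gamma$. Then $A\subset H$ is natural and $D(A)$ satisfies (fg).
\end{proposition}
\begin{proof}
Write $H=B_\sigma$ as in \ref{sec:structure}(2), so that $A=L_\sigma$ for a Hopf subalgebra $\mC\Gamma\subset L\subset B$. The elements $b\in B$ with $\Delta(b)=b\otimes1+g\otimes b$ form the space $V_g\oplus\mC(1-g)$. By \ref{sec:structure}(1) applied to $L$, the algebra $L$ is thus generated by $\Gamma$ and the Yetter--Drinfeld submodule $W=\bigoplus_g(L\cap V_g)$ of $V$. By semisimplicity, $V=W\oplus W'$ for a Yetter--Drinfeld submodule $W'$. Putting $\Gamma$ and $W$ in degree $0$ and $W'$ in degree $1$ makes $B$ an $\mN$-graded Hopf algebra with $B_0=L$. Now apply Theorem~\ref{thm:cocycle}.
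\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be a finite dimensional complex pointed Hopf algebra with abelian group of group-likes, such that $D(H)$ satisfies (fg). For every Hopf subalgebra $A\subset H$ and every finite dimensional $H$-module $M$,
\[\cV_A(M)\;=\;\rho^{-1}\big(\cV_H(M)\big).\]
\end{theorem}
\begin{proof}
Let $A'$ be generated by the conjugates $gAg^{-1}$ for $g\in\Gamma$, and let $A''$ be generated by $A'$ and $\Gamma$. We show that each step in the chain of Hopf subalgebras $A\subset A'\subset A''\subset H$ is natural. By Proposition~\ref{prop:full}, $A''\subset H$ is natural and $D(A'')$ satisfies (fg). By Lemma~\ref{lem:group}, $A'\subset A''$ is natural.

As $\Gamma$ is abelian, all conjugates of $A$ have the same group of group-likes $\Gamma'=\Gamma\cap A$. The coradical of a product of pointed subcoalgebras lies in the product of their coradicals, see \cite[5.1.10 and 5.3.5]{Mo}. So $A'$ has group of group-likes $\Gamma'$ too. By Proposition~\ref{prop:full} for $A\subset A'$, it only remains to show that $D(A')$ satisfies (fg).

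The subcoalgebras $A'$ and $U=\sum_{g\in\Gamma\setminus\Gamma'}A'g$ have no group-like in common, so $A''=A'\oplus U$. Both summands are $A'$-subbimodules. Let $e\in(A'')^\ast$ be the counit on $A'$ and zero on $U$. It is a central idempotent of $(A'')^\ast$, and it commutes with $A'$ by \eqref{eq:double}. Hence $D(A')\cong eD(A'',A')$ is a direct factor of the algebra $D(A'',A')$, and the counit factors through it. Since $D(A'',A')\subset D(A'')$ satisfies (fg) by \ref{sec:sub}, so does $D(A')$.
\end{proof}

\begin{remark}\label{rem:AAPW}
According to \cite[Theorem~1.3.1 and \S 1.3]{AAPW}, the double $D(H)$ satisfies (fg) for every $H$ as in \ref{sec:structure}. The proof reduces to a case-by-case verification for the connected components of the Dynkin diagram of $V$. This is carried out in \cite{AAPW} for the Cartan, standard and super types and for $\mathtt{wk}(4)$ and $\mathtt{br}(2)$. So Theorem~\ref{thm:main} is unconditional when all components are of these types. For the remaining discrete families, it depends on the sequel announced there.
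\end{remark}

\begin{remark}\label{rem:open}
We do not know whether every inclusion of Hopf algebras satisfying (fg) is natural. For quasitriangular $H$, the comultiplication embeds $H$ as a Hopf subalgebra in a twist of $H\otimes H$. Naturality of that inclusion implies $\cV_H(M\otimes N)=\cV_H(M)\cap\cV_H(N)$. A positive answer would thus settle the tensor product problem studied in \cite{BPW} for all quasitriangular Hopf algebras satisfying (fg).
\end{remark}

\appendix

\section{Coideal subalgebras}\label{sec:app}

\subsection{A counterexample}

If $A\subset H$ is a right coideal subalgebra, then $N\otimes M$ is an $A$-module for every $A$-module $N$ and $H$-module $M$. So \eqref{eq:nat} still makes sense, at least when $E_A$ is commutative. We show that it can fail. The elements $z_a$ below are those that define rank varieties for quantum complete intersections in \cite{BEH, BE}. Other Hopf algebras without the tensor product property appear in \cite{BW}.

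\subsubsection{}
Let $q$ be a root of unity of order $\ell\ge3$. Let $H$ be the pointed Hopf algebra of dimension $\ell^3$ generated by a group-like $g$ and elements $x,y$, with
\begin{gather*}
g^\ell=1,\quad x^\ell=y^\ell=0,\quad gx=qxg,\quad gy=qyg,\quad xy=qyx,\\
\Delta(x)=x\otimes1+g\otimes x,\qquad\Delta(y)=y\otimes1+g^{-1}\otimes y.
\end{gather*}
It is of Cartan type $A_1\times A_1$, so Theorem~\ref{thm:main} applies to it. For $a\in\mC^\times$, the element $z_a=x+ay$ satisfies $z_a^\ell=0$. Together with $g$ it generates a right coideal subalgebra $A_a$, over which $H$ is free with basis $1,y,\ldots,y^{\ell-1}$. As an augmented algebra, $A_a$ is a Taft algebra. So its cohomology is a polynomial algebra on one generator of degree $2$, and $X_{A_a}$ is a point. Set $M_a=H\otimes_{A_a}\mC$.

\begin{proposition}
We have $\cV_{A_1}(M_q)=\varnothing$, whereas $\rho^{-1}(\cV_H(M_q))=X_{A_1}$. Moreover, $\cV_H(M\otimes N)\ne\cV_H(M)\cap\cV_H(N)$ for some $H$-modules $M,N$.
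\end{proposition}
\begin{proof}
The module $M_q$ has basis $v_j=y^j\otimes1$, for $0\le j<\ell$, and $z_1v_j=(1-q^{j+1})v_{j+1}$ for $j<\ell-1$. So $z_1$ acts as a single Jordan block of size $\ell$, and $M_q$ is projective over $A_1$.

By \cite[Theorem~4.1]{MPSW}, the cohomology of the subalgebra generated by $x,y$ has a basis $\xi_x^m\xi_y^n\eta_x^i\eta_y^j$, with $i,j\in\{0,1\}$. Here $\eta_x,\eta_y$ are dual to $x,y$, and $\xi_x,\xi_y$ are dual to the relations $x^\ell,y^\ell$. Taking $g$-invariants and using $\ell\ge3$ gives $E_H=\mC[\xi_x,\xi_y]$. The Hopf automorphism that fixes $g,x$ and sends $y$ to $qy$ therefore acts trivially on $E_H$. It maps $A_1$ to $A_q$, so $\cV_H(M_1)=\cV_H(M_q)$. This set contains the support of $\Ext_H^\bullet(M_1,\mC)=E_{A_1}$, which is $\rho(X_{A_1})$. This proves the first claim.

For every $H$-module $Y$ we have $M_1\otimes Y\cong H\otimes_{A_1}Y$. Hence
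\[\Ext^1_H(Y,M_1^\vee\otimes M_q)\;=\;\Ext^1_{A_1}(Y,M_q)\;=\;0,\]
and $M_1^\vee\otimes M_q$ has empty support. On the other hand $M_1^\vee\otimes M_1$ is not projective, since the non-projective module $M_1$ is a summand of $M_1\otimes M_1^\vee\otimes M_1$. So these two tensor products have different supports, although $\cV_H(M_1)=\cV_H(M_q)$.
\end{proof}

\end{document}
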